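\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}

\title{The colorful Lebesgue theorem\\ seen from one vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Returning to Sperner's parity argument, we give a short elementary proof of
the colorful Lebesgue theorem of Barali\'c and \v{Z}ivaljevi\'c
(arXiv:1412.8621), originally obtained from the cohomology of quasitoric
manifolds. The idea is to fix a vertex of the polytope and to treat all facets
avoiding it as a single facet. The same count gives the colorful Hex theorem.
With signs, it determines exactly when the colorful KKM theorem holds.
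\end{abstract}

\section{Introduction}

A cover of low multiplicity must contain a large set. For finite closed covers
of multiplicity at most $n$, some member joins two opposite facets if the
covered space is an $n$-cube (Lebesgue), and some member meets every facet if
it is an $n$-simplex (Sperner; Knaster, Kuratowski and Mazurkiewicz, or KKM).
Barali\'c and \v{Z}ivaljevi\'c \cite[Theorem~3.1]{BZ} carried the first
statement over to the $n$-colorable polytopes studied by Joswig \cite{Joswig}.

\begin{theorem}[Colorful Lebesgue theorem]\label{thm:main}
Let the facets of a simple $n$-polytope $P$ be properly colored with $n$
colors, and let $X_1,\dots,X_N$ be a closed cover of $P$ of multiplicity at
most $n$. Then a connected component of some $X_j$ meets two distinct facets
of the same color.
\end{theorem}

Their proof builds a quasitoric manifold over $P$, takes its cohomology ring
from the Davis--Januszkiewicz theorem, and applies a Lyusternik--Schnirelmann
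estimate for covers of bounded multiplicity. The method comes from Karasev
\cite{Kar1}, whose Theorem~5.2 is the closest earlier result: in such a cover
of any simple polytope, some member meets $n+1$ facets. Apart from the
assertion about components, Theorem~\ref{thm:main} follows from this by the
pigeonhole principle. Karasev perturbs the facets into general position and
uses an ample divisor on a toric orbifold. He also notes that his result is a
case of the Alexandrov width theorem, which is proved in
\cite[Theorem~6.2]{Kar2} by mapping to the nerve of a cover and computing a
degree.

\medskip
The proof given here uses none of these results, and no cohomology, degree,
general position or fixed point theorem. It consists of compactness and one
count modulo $2$, and it is complete in Lemma~\ref{lem:split},
Lemma~\ref{lem:count} and Theorem~\ref{thm:vertex}. It also gives more: the
component can be required to meet all $n$ facets through a prescribed vertex.

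\medskip
The counting argument is Sperner's \cite{Sperner}. For the cube, grouping the
$2n$ facets into $n+1$ classes is also classical. It underlies Kuhn's labelling
\cite{Kuhn}, and Ivanov \cite{Ivanov} relates Kuhn's lemmas to the earlier work
of Lebesgue and Hurewicz. Our contribution is the observation that this
grouping works at a vertex of any simple polytope and replaces the toric
machinery.

\medskip
The remaining results are not needed for Theorem~\ref{thm:main}. They apply the
method to families of smaller multiplicity (Theorem~\ref{thm:quant}), to the
colorful KKM theorem, whose statement needs a correction
(Example~\ref{ex:prism} and Theorem~\ref{thm:KKM}), and to the colorful Hex
theorem (Theorem~\ref{thm:Hex}). All references to \cite{BZ} concern its arXiv
text, which we have not compared with the journal version.

\section{Overview and preliminaries}

Seen from a vertex $V$, a simple $n$-polytope has $n+1$ sides, just as a
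simplex does: the $n$ facets through $V$, and the union of all the others. The
same is true of each facet through $V$, one dimension lower, and this is all
that Sperner's induction needs. The coloring enters only in the last line of
the proof.

\subsection{Simple polytopes and labellings}

An $n$-polytope is \emph{simple} if each vertex lies in exactly $n$ facets. A
nonempty intersection of $r$ distinct facets is then a simple
$(n-r)$-polytope, whose own facets are its nonempty intersections with the
remaining facets. A coloring of the facets is \emph{proper} if distinct facets
of the same color are disjoint. A family of sets has \emph{multiplicity at most
$k$} if no point lies in more than $k$ of its members.

\begin{definition}
Let $A_0,\dots,A_n$ be subsets of a triangulated polytope. We call the vertices
of the triangulation \emph{nodes}. A labelling of the nodes by $0,\dots,n$ is
\emph{admissible} for $A_0,\dots,A_n$ if no node in $A_i$ has label $i$. A
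$k$-simplex is \emph{full} if its labels are exactly $0,\dots,k$.
\end{definition}

\subsection{Compactness}

If finitely many closed subsets of a polytope have no common point, then no
simplex of a sufficiently fine triangulation meets them all. Indeed, their
complements form an open cover, which has a Lebesgue number.

The next lemma serves only to obtain conclusions about connected components,
of which a closed set may have infinitely many.

\begin{lemma}\label{lem:split}
Let $X,A_0,\dots,A_r$ be closed subsets of a polytope. If each component of $X$
misses some $A_i$, then $X$ is a disjoint union of closed sets $X^0,\dots,X^r$
with $X^i\cap A_i=\emptyset$.
\end{lemma}

\begin{proof}
In a compact Hausdorff space, each component is the intersection of the clopen
sets containing it \cite[Theorem~6.1.23]{Engelking}. By compactness, a
component missing $A_i$ therefore lies in a clopen subset of $X$ missing $A_i$.
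Cover $X$ by finitely many such subsets, remove from each the union of its
predecessors, and group the resulting sets according to $i$.
\end{proof}

\section{Colorful Lebesgue theorem}\label{sec:Lebesgue}

Fix a vertex $V$ of a simple $n$-polytope $P$. Let $A_1,\dots,A_n$ be the
facets through $V$, and let $A_0$ be the union of all other facets.

\begin{lemma}\label{lem:count}
An admissibly labelled triangulation of $P$ has an odd number of full
$n$-simplices.
\end{lemma}

\begin{proof}
For $n=0$ there is one node, labelled $0$. Let $n\geq1$. An $n$-simplex has
exactly one full $(n-1)$-face if it is full, and none or two otherwise. An
$(n-1)$-simplex lies in one $n$-simplex if it is contained in $\partial P$, and
in two otherwise. So the number of full $n$-simplices has the parity of the
number of full $(n-1)$-simplices in $\partial P$.

By admissibility, none of the latter lies in any of $A_0,\dots,A_{n-1}$, so
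they all lie in $A_n$. This is a simple $(n-1)$-polytope whose nodes have
labels in $\{0,\dots,n-1\}$. Its facets through $V$ are $A_i\cap A_n$ for
$1\leq i<n$, and its other facets lie in $A_0$. By induction it contains an odd
number of full $(n-1)$-simplices.
\end{proof}

\begin{theorem}\label{thm:vertex}
If $X_1,\dots,X_N$ is a closed cover of $P$ of multiplicity at most $n$, then a
connected component of some $X_j$ meets each of $A_0,A_1,\dots,A_n$. In
particular, Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{proof}
Suppose that no component meets all the $A_i$. Split each $X_j$ into
$X_j^0,\dots,X_j^n$ by Lemma~\ref{lem:split}, and put $Y_i=\bigcup_j X_j^i$.
The closed sets $Y_0,\dots,Y_n$ cover $P$, and $Y_i$ misses $A_i$. They have no
common point: the pieces of each $X_j$ are disjoint, so such a point would lie
in $n+1$ different members of the cover.

Triangulate $P$ so finely that no simplex meets all the $Y_i$, and label each
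node by an index $i$ for which it lies in $Y_i$. This labelling is admissible
and has no full $n$-simplex, contrary to Lemma~\ref{lem:count}.

A component meeting all the $A_i$ meets at least $n+1$ facets. If there are
only $n$ colors, two of these facets have the same color.
\end{proof}

\begin{remark}
A reader who grants the classical KKM theorem can replace the count by a
formula. Choose affine coordinates in which $V=0$, $A_i=P\cap\{x_i=0\}$ for
$i\geq1$, and $P=\{x\geq0: g(x)\leq1\}$, where $g$ is the maximum of the linear
forms defining the other facets. Since $P$ is bounded, $g(x)>0$ for nonzero
$x\geq0$. The radial map
\[
x\longmapsto \frac{g(x)}{x_1+\dots+x_n}\,x,\qquad 0\longmapsto0,
\]
is a homeomorphism of $P$ onto the simplex $\{y\geq0:\sum y_i\leq1\}$, and it
takes $A_0,\dots,A_n$ onto the $n+1$ facets.
\end{remark}

When the multiplicity is smaller, the uncovered part of $P$ must be large. The
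next theorem contains the combinatorial conclusion of \cite[Theorem~3.2]{BZ},
and allows the set of colors $I$ to be prescribed. We do not treat the clause
of that theorem about the cohomology of the quasitoric manifold. A face has
\emph{class $I$} if $I$ is the set of colors of the facets containing it.

\begin{theorem}\label{thm:quant}
Let $P$ be properly colored with $n$ colors. Let $X_1,\dots,X_N\subset P$ be a
family of closed sets of multiplicity at most $k\leq n$, each meeting at most
one facet of each color. For every set $I$ of $n-k$ colors, some component of
$P\setminus\bigcup_jX_j$ meets at least $2^{n-k}$ faces of class $I$, one of
which contains $V$.
\end{theorem}

\begin{proof}
We may assume that $A_i$ has color $i$ for $i\geq1$ and that
$I=\{k+1,\dots,n\}$. Put $B_i=A_i$ for $1\leq i\leq k$, and let $B_0$ be the
union of the other facets of colors $1,\dots,k$. For small $\delta>0$, the
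closed $\delta$-neighborhoods $U_j$ of the $X_j$ in $P$ still satisfy the
hypotheses. Each $U_j$, and each point of $P$, misses one of $B_0,\dots,B_k$.

Take a triangulation of mesh less than $\delta$ in which no simplex meets $k+1$
of the $U_j$. Give each $U_j$ a label $i$ with $U_j\cap B_i=\emptyset$. Give a
node in $\bigcup_jU_j$ the label of some $U_j$ containing it, and give any
other node a label $i$ for which it is not in $B_i$. This labelling is
admissible for $B_0,\dots,B_k$. A simplex meeting some $X_j$ lies in $U_j$, so
all its labels come from the at most $k$ neighborhoods that it meets. Hence a
simplex carrying all $k+1$ labels lies in one component of
$P\setminus\bigcup_jX_j$.

By Lemma~\ref{lem:count}, the $k$-face $K_0$ of class $I$ through $V$ contains
an odd number of full $k$-simplices. Choose a component $Z$ containing an odd
number of these. Call a face $K$ of class $I$ \emph{odd} if $K\cap Z$ contains
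an odd number of full $k$-simplices. Then $K_0$ is odd, and $Z$ meets every odd
face.

Let $K=F_{k+1}\cap\dots\cap F_n$ be odd, where $F_i$ is a facet of color $i$.
For $c\in I$, let $L$ be the $(k+1)$-face obtained by omitting $F_c$. Every
$(k+1)$-simplex of $L$ has no full $k$-face or has two, and in the latter case
both lie in the same component. So $\partial L\cap Z$ contains an even number
of full $k$-simplices. None of them lies in a facet of color at most $k$. Hence
$L$ has a second odd facet, obtained from $K$ by changing $F_c$ alone.

The odd faces thus form a nonempty set of $(n-k)$-tuples in which any one entry
of any member can be changed without leaving the set. Such a set has at least
$2^{n-k}$ members: the last entry takes at least two values, and induction
applies to the tuples with each value.
\end{proof}

\section{Colorful KKM theorem}

In this section $n\geq2$, the simple $n$-polytope $P$ is properly colored using
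all of the colors $0,\dots,n$, and $A_i$ denotes the union of the facets of
color $i$. Our color $0$ is the color $n+1$ of \cite{BZ}. Say that $P$ has the
\emph{KKM property} if, in every finite closed cover of multiplicity at most
$n$, a component of some member meets facets of all $n+1$ colors.

Theorem~4.1 of \cite{BZ} asserts this property whenever all facets of color $0$
are simplices. A further hypothesis is necessary.

\begin{example}\label{ex:prism}
Let $P=\Delta^{n-1}\times[0,1]$, with barycentric coordinates $x_1,\dots,x_n$
on the first factor. Give the side $\{x_i=0\}$ color $i$, and give both bases,
which are simplices, color $0$. The $n$ closed sets $X_i=\{x_i\geq1/n\}$ cover
$P$, and $X_i$ misses color $i$.
\end{example}

The top-degree classes that are added in the proof in \cite{BZ} agree only up
to sign, and for the prism they cancel. The following number keeps track of
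the signs.

\begin{definition}
A vertex outside $A_0$ lies in one facet of each color $1,\dots,n$. Its
\emph{sign} is the sign of $\det(u_1,\dots,u_n)$, where $u_i$ is the inner
normal of its facet of color $i$. Let $d(P)$ be the sum of these signs.
\end{definition}

\begin{theorem}[Colorful KKM theorem]\label{thm:KKM}
$P$ has the KKM property if and only if $d(P)\neq0$.
\end{theorem}

Sufficiency is the count of Lemma~\ref{lem:count} with signs, as in the
oriented Sperner lemma \cite{BC}. For necessity we follow Musin
\cite[Theorem~2.2]{Musin} in using Hopf's theorem that a map
$S^{n-1}\to S^{n-1}$ of degree zero extends over the ball.

\begin{proof}
Let $d(P)\neq0$. As in the proof of Theorem~\ref{thm:vertex}, it suffices to
find a full $n$-simplex in every admissibly labelled triangulation. The set
$Q_k=A_{k+1}\cap\dots\cap A_n$, with $Q_n=P$, is a disjoint union of $k$-faces,
and its nodes have labels at most $k$. For an ordered $k$-simplex in $Q_k$ put
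\[
[p_0,\dots,p_k]=\operatorname{sign}\det(p_1-p_0,\dots,p_k-p_0,u_{k+1},\dots,u_n),
\]
where $u_i$ is the inner normal of the facet of color $i$ containing it. Let
$s_k$ be the sum of these signs over the full $k$-simplices of $Q_k$, each
ordered by its labels. Then $s_0=d(P)$.

For $k\geq1$, sum $[p_0,\dots,p_{k-1},q]$ over all ordered $k$-simplices of
$Q_k$ in which each $p_i$ has label $i$. If $q$ has a label $i<k$, the term
cancels the one with $q$ and $p_i$ exchanged. So the sum is $s_k$.

Now group the terms by $\tau=p_0\dots p_{k-1}$, which lies in one $k$-face $K$
of $Q_k$. If $\tau\not\subset\partial K$, there are two choices of $q$, on
opposite sides of $\tau$, and they cancel. By admissibility,
$\tau\subset\partial K$ exactly when $\tau\subset Q_{k-1}$. In that case there
is one choice of $q$, and both $q-p_0$ and the orthogonal projection of $u_k$
to the direction space of $K$ point from $\tau$ into $K$. The term is therefore
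$[p_0,\dots,p_{k-1}]$, and the sum is $s_{k-1}$. Hence $s_n=s_0\neq0$.

\medskip
Conversely, let $d(P)=0$. No point lies in all the $A_i$, so there is a map
$f:\partial P\to\partial\Delta^n$ with barycentric coordinates $f_i(x)$
proportional to $\operatorname{dist}(x,A_i)$. The preimages of $(1,0,\dots,0)$
are the vertices $W$ outside $A_0$. Near such a vertex, for $i\geq1$, the
functions $f_i(x)$ and $\langle u_i,x-W\rangle$ are nonnegative and have the
same zeros. The linear homotopy between them shows that the local degree of $f$
at $W$ is the sign of $W$, up to a sign independent of $W$. Thus $\deg f=0$,
and $f$ extends to a map $P\to\partial\Delta^n$. The sets
$X_i=\{f_i\geq1/(n+1)\}$, $0\leq i\leq n$, cover $P$ with multiplicity at most
$n$, and $X_i$ misses $A_i$.
\end{proof}

The examples proposed in \cite{BZ}, namely the simplex and the truncations of
$n$-colorable polytopes at an odd number of vertices, do have the KKM property.

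\begin{corollary}
Suppose that the facets of color $0$ are odd in number, and that each is a
simplex adjacent to all colors $1,\dots,n$ (the adjacency is automatic for
$n\geq3$). Then $P$ has the KKM property.
\end{corollary}

\begin{proof}
The endpoints of the disjoint edges forming $Q_1$ are the vertices outside
$A_0$ together with the vertices outside $A_1$. Each vertex of the second kind
lies in exactly one facet of color $0$, and each such facet contains exactly
one of them. So both kinds are odd in number, and $d(P)$ is odd.
\end{proof}

\section{Colorful Hex theorem}

Finally we recover \cite[Theorem~6.1]{BZ}, which extends the $n$-dimensional
Hex theorem \cite{Gale}. Deducing connection theorems from Sperner's lemma is a
familiar device; see \cite{HMS} for the planar case. We return to the notation
of Section~\ref{sec:Lebesgue}.

\begin{theorem}[Colorful Hex theorem]\label{thm:Hex}
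Let $P$ be properly colored with $n$ colors, so that the facet $A_i$ through
$V$ has color $i$. If closed sets $X_1,\dots,X_n$ cover $P$, then for some $i$
a component of $X_i$ meets both $A_i$ and another facet of color $i$.
\end{theorem}

\begin{proof}
Let $G_i$ be the union of the facets of color $i$ other than $A_i$, so that
$A_0=\bigcup_iG_i$. If the assertion fails, Lemma~\ref{lem:split} splits each
$X_i$ into disjoint closed sets $S_i$ and $T_i$ missing $A_i$ and $G_i$
respectively. Then $Y_i=S_i\cup G_i$ misses both $A_i$ and $T_i$.

Triangulate $P$ so that no simplex meets both $Y_i$ and $T_i$ for any $i$.
Label a node by an index $i$ for which it lies in $Y_i$, and by $0$ if there is
none. This labelling is admissible, so Lemma~\ref{lem:count} gives a full
$n$-simplex. Its node labelled $0$ lies in some $X_i$, hence in $T_i$, while
its node labelled $i$ lies in $Y_i$. This is a contradiction.
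\end{proof}

\end{document}
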